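\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Necessary and sufficient conditions\\ for flat extensions in $\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
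\maketitle

\begin{abstract}
We characterize the relations of a $*$-algebra for which the flat extension theorem holds with arbitrary coefficients. For graded algebras, the optimal number of moments in the matrix-valued theorem is read off from a single $\Tor$ group. The results are applied to truncated moment problems on quotients of enveloping algebras, on algebraic varieties and on free products.
\end{abstract}

\noindent\textbf{Keywords:} $\ast$-algebras; flat extension; truncated moment problem; GNS construction; graded algebra; enveloping algebra.

\section{Introduction}

The truncated moment problem is to decide whether a linear functional on the polynomials of bounded degree is integration against a positive measure. Curto and Fialkow \cite{CF} showed that this is so for a positive functional on the polynomials of degree at most $2n+2$ whose Hankel matrices of orders $n$ and $n+1$ have equal rank. Laurent and Mourrain \cite{LM} replaced the degree filtration by sets of monomials connected to $1$.

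Mourrain and Schm\"udgen \cite[Theorem 3.1]{MS} carried these results over to a unital $*$-algebra $\cA$ given by generators and relations. They take subspaces $\cB\subseteq\cC$ of $\cA$, both $*$-invariant and connected to $1$, and a hermitian functional on $\cC^2$ which is flat with respect to $\cB$. They obtain a unique flat extension to $\cA$ if $\cC$ contains the $m$-th prolongation of $\cB$ and
\begin{equation}\label{eq:MS}
2m\geq\delta(\cA),
\end{equation}
where $\delta(\cA)$ is the least degree in which the ideal of relations is generated. Thus a single relation of high degree forces a large gap $m$ between $\cB$ and $\cC$.

In this paper (\ref{eq:MS}) is replaced by conditions which are necessary and sufficient. We allow functionals whose values are matrices or, more generally, sesquilinear forms. Theorem \ref{thm:main} says that all flat functionals extend if and only if the relations visible in $\cC^2$ generate all relations in a certain tensor sense. For finite dimensional $\cB$ this amounts to one identity in a free algebra for each defining relation, and there is a parallel criterion for positive functionals. The space $\cB$ need not be connected to $1$, and neither space need be $*$-invariant. The theorem of \cite{MS} is a special case.

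For the degree filtration the answer is explicit. Let $\cB$ and $\cC$ consist of the elements of degree at most $n$ and $n+m$, and let $G$ be the associated graded algebra. Theorem \ref{thm:tor} shows that flat extensions exist if
\begin{equation}\label{eq:tor}
\Tor_2^G(G/G_{>n},G/G_{>n})_D=0\quad\text{for all } D>2n+2m.
\end{equation}
If $\cA$ is graded, then (\ref{eq:tor}) is also necessary for matrix-valued functionals, and (\ref{eq:MS}) is precisely its case $n=0$.

Among the applications, we show that $n+2m\geq\delta(\cA)$ suffices for every quotient of an enveloping algebra. This bound is optimal on every real hypersurface, even for positive scalar functionals. For quotients of Noetherian quadratic algebras the gap $m=1$ suffices when $n$ is large, while for the Heisenberg algebra on two generators it suffices for no $n$.

All our sufficient conditions apply to scalar functionals. The general necessity statements use matrix or form values, and they can fail if only scalar functionals are admitted (Remark \ref{rem:scalar}).

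The truncated GNS construction used below is standard; see \cite{MS,PNA}. Rank conditions of the type (\ref{eq:MS}) occur in noncommutative optimization \cite{PNA}. Path algebras are treated in \cite{P} and matrix polynomials in \cite{MS,MaS}. In the commutative case, Lasserre, Laurent and Rostalski \cite{LLR} showed that the gap one suffices when $n+1\geq2\lceil\delta/2\rceil$, where $\delta$ bounds the degrees of the equations. Baumbach and Bender \cite{BB} proved a flat extension theorem on toric varieties for truncations which contain generators of the toric ideal.

\section{Definitions and preliminaries}

Let $\cA$ be a complex unital $*$-algebra with a fixed family of generators $a_i$, $i\in I$, which are permuted by the involution. Let $\cF=\CC\langle x_i,\,i\in I\rangle$ carry the corresponding involution, let $\sigma:\cF\to\cA$ be given by $\sigma(x_i)=a_i$, and put $\cI=\ker\sigma$. We write $\delta(\cA)$ for the least $d\leq\infty$ such that $\cI$ is generated, as a two-sided ideal, by elements of degree at most $d$.

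A product $XY$ of sets always means the linear span of the products. For a subspace $W$ of $\cA$ we put
\[
W^2=W^*W,\qquad W^+=W+\sum_i a_iW,\qquad W^{[0]}=W,\quad W^{[l+1]}=(W^{[l]})^+.
\]
As in \cite{MS}, $W$ is \emph{connected to $1$} if it is the union of a chain of subspaces $\CC1=W_0\subseteq W_1\subseteq\cdots$ with $W_{l+1}\subseteq W_l^+$. The same notation is used in $\cF$.

Let $H$ be a complex vector space and $\cC$ a subspace of $\cA$. An \emph{$H$-functional} on $\cC^2$ is a linear map $L$ from $\cC^2$ to the sesquilinear forms on $H$ which is hermitian, that is, $L(a^*)(h,h')=\overline{L(a)(h',h)}$. It defines a hermitian form on $\cC\otimes H$ by
\[
\langle c\otimes h,c'\otimes h'\rangle_L=L(c'^*c)(h,h').
\]
We denote the radical of this form by $K_L$, and we call $L$ \emph{positive} if the form is positive semidefinite.

\begin{definition}
Let $\cB\subseteq\cC$ be subspaces of $\cA$. An $H$-functional $L$ on $\cC^2$ is {\rm flat} with respect to $\cB$ if
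\[
\cC\otimes H=\cB\otimes H+K_L.
\]
A {\rm flat extension} of $L$ is an $H$-functional on $\cA$ which extends $L$ and is flat with respect to $\cC$. The pair $(\cB,\cC)$ has the {\rm extension property} if, for every $H$, each $H$-functional on $\cC^2$ which is flat with respect to $\cB$ has a flat extension.
\end{definition}

For $H=\CC$ these are the flat functionals of \cite{MS}; we call them \emph{scalar}. For $H=\CC^k$ we speak of \emph{matrix-valued} functionals. These correspond to scalar functionals on $M_k(\cC^2)$ by $a\otimes e_{ij}\mapsto L(a)(e_j,e_i)$. The resulting form on $M_k(\cC)$ is an orthogonal sum of $k$ copies of $\langle\cdot,\cdot\rangle_L$, so the correspondence respects flatness and positivity.

By a \emph{$*$-representation} of $\cF$ we mean a left module with a hermitian form, possibly indefinite or degenerate, such that $\langle fv,v'\rangle=\langle v,f^*v'\rangle$ for $f\in\cF$.

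\begin{definition}
A {\rm lifting} of $(\cB,\cC)$ is a pair of subspaces $B,C$ of $\cF$ such that $1\in B$, $B^+\subseteq C$, $C$ is connected to $1$, $\sigma(B)=\cB$ and $\sigma(C)=\cC$.
\end{definition}

\begin{lemma}\label{lem:lift}
Suppose that $1\in\cB$, that $\cB^{[m]}\subseteq\cC$ with $m\geq1$, and that $\cC$ is connected to $1$. Then there is a lifting with $B^{[m]}\subseteq C$. If $\cB$ is finite dimensional, $B$ can be chosen finite dimensional.
\end{lemma}

\begin{proof}
Put $C_0=\CC1$, $C_{l+1}=C_l^+\cap\sigma^{-1}(\cC)$ and $C=\bigcup_l C_l$. Then $C$ is connected to $1$. If $(\cC_l)$ is a chain connecting $\cC$ to $1$, induction gives $\cC_l\subseteq\sigma(C_l)$, so $\sigma(C)=\cC$. Let $B$ be spanned by $1$ and by preimages in $C$ of a basis of $\cB$. Since $C^+\cap\sigma^{-1}(\cC)\subseteq C$, induction on $j$ gives $B^{[j]}\subseteq C$ for $j\leq m$.
\end{proof}

\section{The extension theorems}

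In this section we assume that $1\in\cB$, that $\cB^+\subseteq\cC$, and that $\cC$ is connected to $1$. The last assumption cannot be omitted even for polynomials \cite{LM}. Flatness on $\cC^2$ always refers to $\cB$. We fix a lifting $(B,C)$ and put
\[
N=\cI\cap C^2.
\]
This is the $*$-invariant space of relations that a functional on $\cC^2$ can see.

For a left $\cF$-module $U$, let $U^*=\{u^*:u\in U\}$ be the conjugate vector space, with the right action $u^*f=(f^*u)^*$. Put
\[
T(U)=U^*\otimes_\cF\cI\otimes_\cF U.
\]
For a linear subspace $U_0$ of $U$, let $T_0(U,U_0)$ be the span in $T(U)$ of the tensors $u'^*\otimes\nu\otimes u$ with $u,u'\in U_0$ and $\nu\in N$.

If $B$ has a finite basis $b_0=1,b_1,\dots,b_r$, we adjoin free variables $y_1,\dots,y_r$ to $\cF$ and put
\[
\cE=\cF\langle y_1,\dots,y_r\rangle,\qquad y_0=1-\sum_{j=1}^r b_jy_j,\qquad R=\sum_{j=0}^r y_j\cE .
\]
We regard $\cE$ as a subalgebra of the free $*$-algebra $\cF\langle y_1,y_1^*,\dots,y_r,y_r^*\rangle$. Let $\Sigma$ be the cone of all finite sums $w+\sum_l q_l^*q_l$ with $w=w^*\in R^*NR$ and $q_l\in\cE$. Let $\overline\Sigma$ be its closure in the finest locally convex topology on the hermitian part of $\cE^*\cE$.

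\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(i)] $(\cB,\cC)$ has the extension property.
\item[(ii)] $T(U)=T_0(U,U_0)$ for every left $\cF$-module $U$ and every subspace $U_0$ with $BU_0=U$.
\end{itemize}
If $\dim B<\infty$, they are also equivalent to
\begin{itemize}
\item[(iii)] $\cI\subseteq R^*NR$.
\end{itemize}
In this case, all positive flat $H$-functionals, for all $H$, have flat extensions if and only if $-g^*g\in\overline\Sigma$ for all $g\in\cI$.

Whenever a flat functional $L$ has a flat extension $\cL$, this extension is unique and flat with respect to $\cB$, and its GNS representation acts on $(\cC\otimes H)/K_L$. If moreover $L$ is positive, then $\cL$ is positive and is the only positive extension of $L$ to $\cA$.
\end{theorem}

Since $R^*NR$ is an $\cF$-bimodule, (iii) need only be checked on generators of $\cI$. The following sufficient condition is often the easiest to use.

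\begin{corollary}\label{cor:mixed}
Suppose that $\cI=\cF S\cF+\cF S'+S'^*\cF+N$ for subsets $S,S'$ of $\cI$ with $B^*SB\subseteq C^2$ and $B^*S'\subseteq C^2$. Then $(\cB,\cC)$ has the extension property.
\end{corollary}

If $B^{[m]}\subseteq C$, then $B^*gB\subseteq C^2$ whenever $\deg g\leq2m$. So Lemma \ref{lem:lift} and the case $S'=\{0\}$ recover \cite[Theorem 3.1]{MS}.

For the second theorem, let $I$ be finite. Write $\cF_k$ for the span of the words of length $k$, and put $\cA_{\leq k}=\sigma(\cF_{\leq k})$ and $\cI_{\leq k}=\cI\cap\cF_{\leq k}$. For $n\geq0$ and $m\geq1$, we say that \emph{$E(n,m)$ holds} if $(\cA_{\leq n},\cA_{\leq n+m})$ has the extension property. For this pair we always use the lifting $(\cF_{\leq n},\cF_{\leq n+m})$, so that $N=\cI_{\leq2n+2m}$.

The associated graded algebra of $\cA$ is $G=\cF/J$, where $J_D$ consists of the components of degree $D$ of the elements of $\cI_{\leq D}$. With $\sup\emptyset=-\infty$, define
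\[
\tau_n(\cA)=\sup\{D:\Tor_2^G(G/G_{>n},G/G_{>n})_D\neq0\}.
\]

\begin{theorem}\label{thm:tor}
If $2n+2m\geq\tau_n(\cA)$, then $E(n,m)$ holds. Conversely, suppose that $\cI$ is homogeneous and $2n+2m<\tau_n(\cA)$. Then some matrix-valued functional on $\cA_{\leq2n+2m}$ is flat with respect to $\cA_{\leq n}$ and has no flat extension.
\end{theorem}

The proofs occupy the rest of this section.

\subsection*{The GNS construction}

Let $L$ be a flat $H$-functional on $\cC^2$. The space $V=(\cC\otimes H)/K_L$ carries a non-degenerate hermitian form $\langle\cdot,\cdot\rangle$. We write $[w]$ for the class of $w$, and we put $\iota h=[1\otimes h]$ and $V_0=\iota(H)$.

\begin{lemma}\label{lem:gns}
There is a $*$-representation of $\cF$ on $V$ such that $x_i[u]=[a_iu]$ for $u\in\cB\otimes H$. It satisfies
\begin{equation}\label{eq:cyclic}
p\,\iota h=[\sigma(p)\otimes h]\qquad(p\in C,\ h\in H).
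\end{equation}
In particular $BV_0=V$, and $\langle f\iota h,\iota h'\rangle=L(\sigma(f))(h,h')$ for $f\in C^2$.
\end{lemma}

\begin{proof}
By flatness, every element of $V$ is the class of an element of $\cB\otimes H$. For $u,u'\in\cB\otimes H$ we have $\langle a_iu,u'\rangle_L=\langle u,a_i^*u'\rangle_L$. If $[u]=0$, it follows that $[a_iu]$ is orthogonal to $V$, hence zero. So the action of $x_i$ is well defined, and the same identity shows that we obtain a $*$-representation.

We prove (\ref{eq:cyclic}) along a chain $(C_l)$ connecting $C$ to $1$. It is clear on $C_0$. Write $p\in C_{l+1}$ as $q+\sum_i x_ip_i$ with $q,p_i\in C_l$. For $u\in\cB\otimes H$,
\begin{align*}
\langle\sigma(p)\otimes h,u\rangle_L
&=\langle\sigma(q)\otimes h,u\rangle_L+\sum_i\langle\sigma(p_i)\otimes h,a_i^*u\rangle_L\\
&=\langle q\,\iota h,[u]\rangle+\sum_i\langle p_i\,\iota h,x_i^*[u]\rangle
=\langle p\,\iota h,[u]\rangle.
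\end{align*}
Non-degeneracy gives (\ref{eq:cyclic}), and the last two assertions follow from it.
\end{proof}

\subsection*{The extension of $L$}

The only obstruction to extending $L$ is that $V$ may violate the relations of $\cA$.

\begin{proposition}\label{prop:ext}
The functional $L$ has a flat extension if and only if $\cI V=0$. The extension is then given by
\begin{equation}\label{eq:ext}
\cL(\sigma(f))(h,h')=\langle f\iota h,\iota h'\rangle\qquad(f\in\cF).
\end{equation}
It is flat with respect to $\cB$, its GNS space $(\cA\otimes H)/K_\cL$ is $V$, and it is positive if $L$ is. Every positive extension of $L$ to $\cA$ is a flat extension.
\end{proposition}

\begin{proof}
If $\cI V=0$, then $V$ is an $\cA$-module, and (\ref{eq:ext}) defines an extension of $L$ by Lemma \ref{lem:gns}. The form $\langle\cdot,\cdot\rangle_\cL$ is the pull-back of the form of $V$ under $a\otimes h\mapsto a\,\iota h$. This map sends $\cB\otimes H$ onto $V$, which gives the stated properties of $\cL$.

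Conversely, let $\cL$ be any flat extension. Its radical $K_\cL$ is an $\cA$-submodule of $\cA\otimes H$; let $V'$ be the quotient. The natural map $\cC\otimes H\to V'$ is onto and preserves the forms, so its kernel is $K_L$. It therefore identifies $V$ with $V'$. On classes of elements of $\cB\otimes H$, the action of $x_i$ on $V$ agrees with that of $a_i$ on $V'$. Hence $\cI V=0$ and (\ref{eq:ext}) holds.

Finally, let $\cL$ be a positive extension. The Cauchy--Schwarz inequality gives $K_L\subseteq K_\cL$. Thus $\cB\otimes H+K_\cL$ contains $\cC\otimes H$, and so it is stable under all $a_i$. As it contains $1\otimes H$, it equals $\cA\otimes H$.
\end{proof}

Put $Z=\{f\in\cF:\langle fV_0,V_0\rangle=0\}$. This subspace is $*$-invariant, and it contains $N$ by Lemma \ref{lem:gns}.

\begin{lemma}\label{lem:prop}
Let $f\in\cF$. If $B^*f\subseteq Z$, then $\cF f+f^*\cF\subseteq Z$. If $B^*fB\subseteq Z$, then $fV=0$ and $\cF f\cF\subseteq Z$. In particular, $L$ has a flat extension if $\cI\subseteq Z$.
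\end{lemma}

\begin{proof}
In the first case $fV_0$ is orthogonal to $BV_0=V$, so $fV_0=0$. Hence $\cF f\subseteq Z$, and we take adjoints. In the second case $fV=fBV_0$ is orthogonal to $V$. The last assertion follows from the second and Proposition \ref{prop:ext}.
\end{proof}

Corollary \ref{cor:mixed} follows, because there $B^*SB$ and $B^*S'$ lie in $N\subseteq Z$.

\subsection*{Functionals without a flat extension}

All our counterexamples come from the next lemma.

\begin{lemma}\label{lem:con}
Let $(P,\beta)$ be a $*$-representation of $\cF$, and let $H$ be a subspace of $P$ with $BH=P$ and $\beta(NH,H)=0$. Then
\[
L(\sigma(f))(h,h')=\beta(fh,h')\qquad(f\in C^2)
\]
defines a flat $H$-functional on $\cC^2$, which is positive if $\beta$ is positive semidefinite. It has a flat extension if and only if $\beta(\cI P,P)=0$.
\end{lemma}

\begin{proof}
The functional is well defined because $N$ is the kernel of the surjection $\sigma:C^2\to\cC^2$. Let $\mu:C\otimes H\to P$ be multiplication, and write $\sigma$ also for $\sigma\otimes\mathrm{id}_H$. Then
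\[
\langle\sigma w,\sigma w'\rangle_L=\beta(\mu w,\mu w')\qquad(w,w'\in C\otimes H).
\]
This proves the assertion on positivity and shows that $\sigma(\ker\mu)\subseteq K_L$. As $\mu(B\otimes H)=P$, we have $C\otimes H=B\otimes H+\ker\mu$, so $L$ is flat.

Moreover, $\mu w\mapsto[\sigma w]$ is a well defined surjection $P\to V$ which preserves the forms. Taking $w\in B\otimes H$, we see that it commutes with each $x_i$. Hence $\beta(\cI P,P)=0$ if and only if $\cI V=0$, and Proposition \ref{prop:ext} applies.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

The last paragraph of the theorem is contained in Proposition \ref{prop:ext}.

(ii)$\Rightarrow$(i). Let $L$ be flat. The rule $v'^*\otimes g\otimes v\mapsto\langle gv,v'\rangle$ defines a linear functional on $T(V)$. It vanishes on $T_0(V,V_0)$ because $N\subseteq Z$. By (ii) it is zero, so $\cI V=0$.

(i)$\Rightarrow$(ii). Let $BU_0=U$. Choose a surjection from a free module $P$ onto $U$, and let $H$ be the preimage of $U_0$. Since $H$ contains the kernel and $1\in B$, we have $BH=P$. The induced map $T(P)\to T(U)$ is onto and sends $T_0(P,H)$ into $T_0(U,U_0)$. So it suffices to prove $T(P)=T_0(P,H)$.

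Let $Q=P^*\otimes_\cF P$, with the involution $(p'^*\otimes p)^*=p^*\otimes p'$. A basis of $P$ identifies $Q$ with the finitely supported matrices over $\cF$, and $T(P)$ with those over $\cI$. Thus $T_0(P,H)\subseteq T(P)$ are $*$-invariant subspaces of $Q$.

If they differ, some linear functional $\lambda$ on $Q$ vanishes on the first but not on the second. Passing to its real or imaginary part, we may assume that $\lambda(q^*)=\overline{\lambda(q)}$. Then $\beta(p,p')=\lambda(p'^*\otimes p)$ makes $P$ a $*$-representation with $\beta(NH,H)=0$ and $\beta(\cI P,P)\neq0$. By Lemma \ref{lem:con}, this contradicts (i).

From now on let $\dim B<\infty$. Since $\sum_{j=0}^r b_jy_j=1$, we have $BR=\cE$.

(ii)$\Rightarrow$(iii). For $g\in\cI$, condition (ii) gives $1^*\otimes g\otimes1\in T_0(\cE,R)$. Multiplying out the tensors yields $g\in R^*NR$.

(iii)$\Rightarrow$(i). Let $L$ be flat. As $BV_0=V$, there are linear maps $Y_0,\dots,Y_r:V\to V_0$ with $\sum_j b_jY_j=\mathrm{id}_V$. Let $y_j$ act as $Y_j$ for $j\geq1$. Then $V$ becomes an $\cE$-module on which $y_0$ acts as $Y_0$. Hence $RV\subseteq V_0$.

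The left $\cF$-module $\cE$ is free on the empty word and the words beginning with one of $y_1,\dots,y_r$. For such words $w,w'$ and words $f$ in the $x_i$, the words $w'^*fw$ are pairwise distinct. So multiplication identifies $\cE^*\otimes_\cF\cE$ with $\cE^*\cE$. For each $v\in V$ we can therefore define a linear functional on $\cE^*\cE$ by
\[
\omega_v(q'^*q)=\langle qv,q'v\rangle\qquad(q,q'\in\cE).
\]
It vanishes on $R^*NR$, since $RV\subseteq V_0$ and $N\subseteq Z$. By (iii), $\langle gv,v\rangle=0$ for all $g\in\cI$ and $v\in V$. Polarization gives $\cI V=0$.

\emph{Positive functionals.} If $L$ is positive, then $V$ is positive definite, and each $\omega_v$ is nonnegative on $\Sigma$, hence on $\overline\Sigma$. So $-g^*g\in\overline\Sigma$ implies $gV=0$.

Conversely, suppose that $-g^*g\notin\overline\Sigma$ for some $g\in\cI$. The separation theorem gives a hermitian functional $\lambda$ on $\cE^*\cE$ which is nonnegative on $\Sigma$ and has $\lambda(g^*g)>0$. It vanishes on $R^*NR$. Lemma \ref{lem:con}, with $P=\cE$, $H=R$ and $\beta(q,q')=\lambda(q'^*q)$, gives a positive flat functional without a flat extension. \qed

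\subsection*{Proof of Theorem \ref{thm:tor}}

We first express the $\Tor$ group through the relations. Put
\[
M_D=\cF_{n+1}J_{D-n-1}+J_{D-n-1}\cF_{n+1}\subseteq J_D.
\]

\begin{lemma}\label{lem:tor}
The space $\Tor_2^G(G/G_{>n},G/G_{>n})_D$ is zero for $D<2n+2$ and is isomorphic to $J_D/M_D$ for $D\geq2n+2$.
\end{lemma}

\begin{proof}
Let $\fa=G_{>n}$. By dimension shifting, $\Tor_2^G(G/\fa,G/\fa)$ is the kernel of the multiplication $\fa\otimes_G\fa\to G$. Write $\fa=\ff/J'$ with $\ff=\cF_{>n}$ and $J'=J\cap\ff$. The right module $\ff$ is free on the words of length $n+1$, so multiplication identifies $\ff\otimes_\cF\ff$ with $\cF_{\geq2n+2}$. Therefore
\[
\fa\otimes_G\fa=\fa\otimes_\cF\fa\cong\cF_{\geq2n+2}/(\ff J'+J'\ff).
\]
The kernel in question is thus $J_{\geq2n+2}/(\ff J'+J'\ff)$. In degree $D\geq2n+2$ the denominator is $M_D$.
\end{proof}

Suppose that $2n+2m\geq\tau_n(\cA)$, and let $L$ be flat. We show by induction that $\cI_{\leq D}\subseteq Z$ for all $D\geq2n+2m$. The first case is $N\subseteq Z$. Let $D>2n+2m$ and assume $\cI_{\leq D-1}\subseteq Z$. By Lemma \ref{lem:tor} we have $J_D=M_D$. Lifting leading forms, we get
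\[
\cI_{\leq D}=\cF_{n+1}\cI_{\leq D-n-1}+\cI_{\leq D-n-1}\cF_{n+1}+\cI_{\leq D-1}.
\]
The space $\cI_{\leq D-n-1}$ is $*$-invariant, and $B^*\cI_{\leq D-n-1}\subseteq\cI_{\leq D-1}\subseteq Z$. By Lemma \ref{lem:prop}, the first two summands lie in $Z$. This completes the induction. Hence $\cI\subseteq Z$, and $L$ has a flat extension.

Now let $\cI=J$ be homogeneous and $2n+2m<\tau_n(\cA)$. Choose $D>2n+2m$ with $M_D\neq J_D$. Both spaces are $*$-invariant. So there is a hermitian functional $\lambda$ on $\cF$ which vanishes on $M_D$ and on all $\cF_k$ with $k\neq D$, but not on $J_D$. Put
\[
P=\cF/\cF_{>D},\qquad\beta(p,p')=\lambda(p'^*p),\qquad H=(\CC1+\cF_{>n})/\cF_{>D}.
\]
Then $H$ is finite dimensional, and $BH=P$ because $\cF=\cF_{\leq n}+\cF_{>n}$. We have
\[
(\CC1+\cF_{>n})\,N\,(\CC1+\cF_{>n})\subseteq N+\cF_{>n}J+J\cF_{>n}.
\]
As $N\subseteq\cF_{<D}$, the component of degree $D$ of the right hand side is $M_D$. Thus $\beta(NH,H)=0$, whereas $\beta(J_D\cdot1,1)=\lambda(J_D)\neq0$. Lemma \ref{lem:con} gives the required functional. \qed

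\section{Applications}

In this section the set of generators is finite. Let $m_n(\cA)$ be the least $m\geq1$ for which $E(n,m)$ holds, or $\infty$ if there is none.

\begin{proposition}\label{prop:gap}
Property $E(n,m)$ implies $E(n,m+1)$ and $E(n+1,m)$. If $\delta=\delta(\cA)\geq2$, then
\[
\lceil\delta/2\rceil-n\leq m_n(\cA)\leq\lceil\delta/2\rceil.
\]
If moreover $\cI$ is homogeneous, then $\tau_0(\cA)=\delta$, $\tau_n(\cA)\leq2n+\delta$, and
\[
m_n(\cA)=\max\{1,\lceil\tau_n(\cA)/2\rceil-n\}.
\]
\end{proposition}

\begin{proof}
We use Theorem \ref{thm:main}(ii). Increasing $m$ enlarges $N$. If $U=\cF_{\leq n+1}U_0$, apply $E(n,m)$ to the subspace $\cF_{\leq1}U_0$ and move the factors from $\cF_{\leq1}$ into the middle of the tensors. This gives $E(n+1,m)$.

For $U=U_0=\cF$, condition (ii) says that $N$ generates $\cI$. Hence $E(n,m)$ implies $2n+2m\geq\delta$. The upper bound is Corollary \ref{cor:mixed}.

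Let $\cI$ be homogeneous. For $n=0$, the quotient $J_D/M_D$ is the space of minimal relations of degree $D$, so $\tau_0(\cA)=\delta$. In general $J_D$ is spanned by products $ugw$, where $u,w$ are words and $g\in J$ is homogeneous of degree at most $\delta$. If $D>2n+\delta$, one of $u,w$ has length greater than $n$, so $J_D=M_D$. The last formula restates Theorem \ref{thm:tor}.
\end{proof}

\begin{remark}
Thus $m_n(\cA)$ is finite exactly when $\cA$ is finitely presented. For functionals of a fixed matrix size $k$, a standard Noetherian argument gives a finite gap for every finitely generated $\cA$. Indeed, $\dim V\leq s:=k\dim\cF_{\leq n}$. By Hilbert's basis theorem there is an $m$ such that every tuple of matrices of size at most $s$ which satisfies $\cI_{\leq2m}$ satisfies $\cI$. For this gap, Lemma \ref{lem:prop} gives $\cI_{\leq2m}V=0$, and so $\cI V=0$.
\end{remark}

\subsection{Truncated moment problem for quotients of enveloping algebras}

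Part (a) below applies to every $*$-quotient of the enveloping algebra of a finite dimensional real Lie algebra, with hermitian generators $iy_j$ for a basis $(y_j)$. It also applies to every commutative $\cA$, where it slightly sharpens the rank conditions of \cite{LLR}.

\begin{proposition}\label{prop:env}
{\rm(a)} Suppose that $[a_i,a_j]\in\cA_{\leq1}$ for all $i,j$. Then $E(n,m)$ holds whenever $n+2m\geq\delta(\cA)$.

{\rm(b)} Suppose that $\cF/\cI'$ is left Noetherian for some ideal $\cI'\subseteq\cI$ generated in degree at most $2$. Then $E(n,1)$ holds for all large $n$.
\end{proposition}

\begin{proof}
If $\cI=\cF\cI_{\leq2}\cF+\cF\cI_{\leq e}$, then Corollary \ref{cor:mixed}, with $S=\cI_{\leq2}$ and $S'=\cI_{\leq e}$, gives $E(n,m)$ for $n+2m\geq e$. In case (b) such an $e$ exists, because $\cI/\cI'$ is a finitely generated left ideal.

In case (a), let $e=\delta(\cA)$ and $\cI'=\cF\cI_{\leq2}\cF$. For $g\in\cI_{\leq e}$ the Leibniz rule gives $[g,x_i]\in\cF_{\leq e}+\cI'$, and hence $[g,x_i]\in\cI_{\leq e}+\cI'$. So $\cI'+\cF\cI_{\leq e}$ is a two-sided ideal. It contains $\cI_{\leq e}$ and therefore equals $\cI$.
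\end{proof}

In (b) it is not enough that $\cA$ itself be Noetherian.

\begin{proposition}\label{prop:heis}
Let $\cA$ have hermitian generators $x,y$ and the relations $[x,[x,y]]=[y,[x,y]]=0$. Then $m_n(\cA)=2$ for every $n$.
\end{proposition}

\begin{proof}
This graded algebra is the enveloping algebra of the Heisenberg Lie algebra. It has global dimension $3$, and by the Poincar\'e--Birkhoff--Witt theorem its Hilbert series is
\[
\sum_k h_kt^k=\frac1{(1-t)^2(1-t^2)}=\frac1{1-2t+2t^3-t^4}.
\]
In particular $h_n>h_{n-1}$, where $h_{-1}=0$. Let $\fa=G_{>n}$. A minimal graded free resolution shows that the alternating sum of the Hilbert series of the spaces $\Tor_i^G(G/\fa,G/\fa)$ is
\[
(h_0+h_1t+\dots+h_nt^n)^2(1-2t+2t^3-t^4).
\]
The coefficient of $t^{2n+3}$ is $2h_n(h_n-h_{n-1})>0$. Since $\Tor_0=G/\fa$ vanishes in this degree and $\Tor_i=0$ for $i>3$, we get $\tau_n(\cA)\geq2n+3$. As $\delta(\cA)=3$, Proposition \ref{prop:gap} gives the assertion.
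\end{proof}

\begin{remark}\label{rem:scalar}
In this example, a scalar functional on $\cA_{\leq2}$ which is flat with respect to $\CC1$ has $\dim V\leq1$. Commutators then act as zero, so the functional extends. Hence matrix values are needed in the converse part of Theorem \ref{thm:tor}.
\end{remark}

\subsection{Truncated moment problem on algebraic varieties}

Let $\cP=\CC[x_1,\dots,x_d]$, with hermitian variables and the usual grading.

\begin{proposition}\label{prop:cone}
Let $\cA=\cP/\fj$ for a homogeneous $*$-ideal $\fj$. Then $E(n,m)$ holds if and only if $\fj$ agrees, in all degrees greater than $2n+2m$, with the ideal generated by its forms of degree at most $n+2m$.
\end{proposition}

\begin{proof}
Let $D>2n+2m$. In a product $u[x_i,x_j]w$ of degree $D$, one of the words $u,w$ has length greater than $n$. So $M_D$ contains the kernel of $\cF_D\to\cP_D$. By Theorem \ref{thm:tor} and Lemma \ref{lem:tor}, $E(n,m)$ is therefore equivalent to
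\begin{equation}\label{eq:comm}
\fj_D=\cP_{n+1}\,\fj_{D-n-1}\quad\text{for all }D>2n+2m.
\end{equation}
The stated condition is $\fj_D=\cP_{D-n-2m}\,\fj_{n+2m}$ for these $D$, and it implies (\ref{eq:comm}). Conversely, (\ref{eq:comm}) gives this condition for $D=2n+2m+1$, and it gives $\fj_D=\cP_1\fj_{D-1}$ for larger $D$.
\end{proof}

For example, let $\fj=(x_1^2,\dots,x_d^2,x_1\cdots x_d)$ with $d\geq3$. Then $\delta(\cA)=d$, and $\fj$ agrees with $(x_1^2,\dots,x_d^2)$ in degrees greater than $d$. So $m_n(\cA)=\max\{1,\lceil d/2\rceil-n\}$, and the lower bound of Proposition \ref{prop:gap} is attained.

On hypersurfaces we obtain the exact range for positive scalar functionals, without any homogeneity.

\begin{proposition}\label{prop:hyp}
Let $g\in\RR[x_1,\dots,x_d]$ have degree $e\geq1$ and generate the vanishing ideal of its real zero set $X$. For $\cA=\cP/(g)$, $n\geq0$ and $m\geq1$, the following are equivalent:
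\begin{itemize}
\item[(i)] $n+2m\geq e$.
\item[(ii)] $E(n,m)$ holds.
\item[(iii)] Every positive scalar functional on $\cA_{\leq2n+2m}$ which is flat with respect to $\cA_{\leq n}$ is given by a finitely atomic positive measure on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\delta(\cA)\leq\max\{2,e\}$, Proposition \ref{prop:env} gives (i)$\Rightarrow$(ii). The spectral theorem on the finite dimensional Hilbert space $V$ gives (ii)$\Rightarrow$(iii).

Suppose that $e>n+2m$, and put $k=2n+2m-e$, so that $k<n<e$. We claim that there are a nonempty finite set $Y\subseteq\RR^d\setminus X$ and weights $c_t>0$, $t\in Y$, such that
\begin{equation}\label{eq:pts}
\sum_{t\in Y}c_t\,g(t)q(t)=0\quad\text{for }q\in\cP_{\leq k},\qquad\cP_{\leq n}|_Y=\CC^Y.
\end{equation}
For $k<0$ any single point outside $X$ will do. For $k\geq0$, consider the vectors $g(t)\ev_t$, $t\notin X$, in the dual of $\RR[x]_{\leq k}$.

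If $0$ were not in their convex hull, there would be a nonzero $q\in\RR[x]_{\leq k}$ with $gq\geq0$ on $\RR^d$. The gradient of $gq$ would then vanish on $X$, so $g$ would divide each $q\,\partial_ig$. But $g$ is square-free, so no irreducible factor of $g$ divides all $\partial_ig$. Hence $g$ would divide $q$, contrary to $k<e$.

Write $0$ as a convex combination of as few of these vectors as possible. This defines $Y$ and the $c_t$. By minimality the vectors are affinely independent, so they span a space of dimension $|Y|-1$. Thus $\cP_{\leq k}|_Y$ has codimension one in $\CC^Y$. It contains $1$, so it cannot be stable under multiplication by all coordinates. Hence $\cP_{\leq k+1}|_Y=\CC^Y$, which proves (\ref{eq:pts}).

Now apply Lemma \ref{lem:con} to $P=\CC^Y$, $\beta(p,p')=\sum_t c_t\,p(t)\overline{p'(t)}$ and $H=\CC1$. Its hypotheses hold by (\ref{eq:pts}), because the image of $N$ in $\cP$ is $g\cP_{\leq k}$. Since $g$ has no zero on $Y$, the resulting positive flat functional has no flat extension. By Proposition \ref{prop:ext} it has no positive extension to $\cA$, so (iii) fails.
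\end{proof}

\subsection{Truncated moment problem for free products}

Without information on the relations beyond their degree, (\ref{eq:MS}) cannot be relaxed for any $n$, even for positive scalar functionals.

\begin{proposition}
Let $g(x)=x(x-1)\cdots(x-e+1)$, and let $\cA$ have hermitian generators $x,y$ and the single relation $g(x)=0$. Suppose that $2\leq2m<e$. Then for every $n\geq0$ some positive scalar functional on $\cA_{\leq2n+2m}$ is flat with respect to $\cA_{\leq n}$ and has no positive extension to $\cA$.
\end{proposition}

\begin{proof}
Let $P$ have an orthonormal basis $v_0,\dots,v_n$, and let $\Pi$ be the orthogonal projection onto $\CC v_n$. Let $x$ act as $-\Pi$, and let $yv_j=v_{j-1}+v_{j+1}$, where $v_{-1}=v_{n+1}=0$. Then $g(x)$ acts as $g(-1)\Pi\neq0$, and $H=\CC v_0$ satisfies $\cF_{\leq n}H=P$.

The words without a factor $x^e$ form a basis of $\cA$, and reduction to this basis does not increase degrees. So $N$ is spanned by products $ug(x)w$ in which the words $u,w$ have total length at most $2n+2m-e<2n$. One of them has length less than $n$, so $\Pi wv_0=0$ or $\Pi u^*v_0=0$. Hence $\langle Nv_0,v_0\rangle=0$. Now use Lemma \ref{lem:con} and Proposition \ref{prop:ext}.
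\end{proof}

\subsection{Deciding the extension property}

Consider finite presentations of $*$-algebras with rational coefficients. For a homogeneous presentation with relations of degree at most $e$, property $E(n,m)$ is decided by linear algebra: one compares $J_D$ and $M_D$ for $2n+2m<D\leq2n+e$. No such test exists if homogeneity is dropped, or if only positive functionals are considered.

\begin{proposition}
There is no algorithm for either of the following problems.
\begin{itemize}
\item[(a)] Given a presentation, decide whether $E(0,1)$ holds.
\item[(b)] Given a homogeneous presentation, decide whether every positive matrix-valued functional on $\cA_{\leq2}$ which is flat with respect to $\CC1$ has a flat extension.
\end{itemize}
\end{proposition}

\begin{proof}
It is undecidable whether a finitely presented group $\Gamma$ is trivial (Adian and Rabin, see \cite{R}). It is also undecidable whether $\Gamma$ has a nontrivial finite quotient \cite{BW}. By adding generators, we can effectively present $\Gamma$ with a generating set that carries an involution $s\mapsto\bar s$, and with the relations $s\bar s=1$ together with relations of the form $s_1s_2=s_3$. We use generators $x_s$ with $x_s^*=x_{\bar s}$, and one further hermitian generator $z$.

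(a) The algebra $\CC[\Gamma][z]$ is defined by relations of degree at most $2$. Let $\cA$ be its quotient by the elements $(s-1)z^2$. The ideal they generate is $\bigoplus_{j\geq2}\Delta z^j$, where $\Delta$ is the augmentation ideal of $\CC[\Gamma]$. It contains no nonzero element of degree at most $2$, since the coefficient of $z^2$ in such an element is a scalar. So $\cI_{\leq2}$ generates the kernel of $\cF\to\CC[\Gamma][z]$. By Theorem \ref{thm:main}(iii) with $r=0$, property $E(0,1)$ means that $\cI_{\leq2}$ generates $\cI$. This happens exactly when $\Gamma$ is trivial.

(b) Define $\cA$ by the following relations and their adjoints:
\[
zx_s=x_sz,\qquad x_sx_{\bar s}=z^2,\qquad x_{s_1}x_{s_2}=zx_{s_3},\qquad z^2(x_s-z)=0.
\]
By Lemmas \ref{lem:gns} and \ref{lem:con} and Proposition \ref{prop:ext}, the property in (b) means that the quadratic relations imply the cubic ones in every $*$-representation of $\cF$ on a finite dimensional Hilbert space.

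Decompose a representation of the quadratic relations into eigenspaces of $z$. On $\ker z$ the cubic relations hold. On an eigenspace with eigenvalue $c\neq0$, the operators $x_s/c$ define a unitary representation of $\Gamma$, and the cubic relations say that it is trivial. Every finite dimensional unitary representation of $\Gamma$ arises in this way. Finitely generated linear groups are residually finite by Malcev's theorem. So the property holds exactly when $\Gamma$ has no nontrivial finite quotient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} T. Baumbach and M. Bender, The moment method for computing real points of sparse polynomial systems, arXiv:2609.33313.

\bibitem{BW} M. R. Bridson and H. Wilton, The triviality problem for profinite completions, \emph{Invent. Math.} 202 (2015), 839--874.

\bibitem{CF} R. E. Curto and L. A. Fialkow, Solution of the truncated complex moment problem for flat data, \emph{Mem. Amer. Math. Soc.} 119 (1996), no. 568.

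\bibitem{LLR} J. B. Lasserre, M. Laurent and P. Rostalski, Semidefinite characterization and computation of zero-dimensional real radical ideals, \emph{Found. Comput. Math.} 8 (2008), 607--647.

\bibitem{LM} M. Laurent and B. Mourrain, A generalized flat extension theorem for moment matrices, \emph{Arch. Math.} 93 (2009), 87--98.

\bibitem{MaS} C. M\"adler and K. Schm\"udgen, On the matricial truncated moment problem. II, arXiv:2311.10179.

\bibitem{MS} B. Mourrain and K. Schm\"udgen, Flat extensions in $*$-algebras, arXiv:1406.4975.

\bibitem{PNA} S. Pironio, M. Navascu\'es and A. Ac\'{\i}n, Convergent relaxations of polynomial optimization problems with noncommuting variables, \emph{SIAM J. Optim.} 20 (2010), 2157--2180.

\bibitem{P} S. Popovych, Positivstellensatz and flat functionals on path $*$-algebras, arXiv:0904.0971.

\bibitem{R} M. O. Rabin, Recursive unsolvability of group theoretic problems, \emph{Ann. of Math.} 67 (1958), 172--194.

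\end{thebibliography}

\end{document}
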